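\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fac}[thm]{Fact}

\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}

\begin{document}

\title{On the uniqueness of polynomial graphs of girth eight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a field and let $f,g\in K[X,Y]$. Join a point $(p_1,p_2,p_3)\in K^3$ to a line $[l_1,l_2,l_3]\in K^3$ when $p_2+l_2=f(p_1,l_1)$ and $p_3+l_3=g(p_1,l_1)$, and call the resulting bipartite graph $G_K(f,g)$. Kronenthal, Lazebnik and Williford conjectured that if $K$ is finite of odd order, or algebraically closed of characteristic zero, then every such graph of girth at least eight is isomorphic to $G_K(XY,XY^2)$. Hou, Lappano and Lazebnik proved this over finite fields for monomials $f$ and $g$.

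We extend their theorem, for every odd $q$, to all $f=f_1(X)f_2(Y)$ and $g=g_1(X)g_2(Y)$ over $\f_q$. For arbitrary $f$ and $g$, we prove the conjecture completely in characteristic zero, and we prove it over $\f_q$ when the degrees are at most $q^{1/8}$ and the exponents are smaller than the characteristic. We also show that the conjecture is false for $q=3$, and that it fails for every odd $q$ if $g$ may depend on $l_2$.
\end{abstract}

\maketitle

\section{Introduction}

Our graphs are simple, and their {\it girth} is the least length of a cycle. Throughout, $q$ is a power of an odd prime $p$, and $\f_q$ is the field of order $q$.

Let $K$ be a field and let $f,g\in K[X,Y]$. The {\it polynomial graph} $G_K(f,g)$ is the bipartite graph on two copies of $K^3$ in which $(p_1,p_2,p_3)$ and $[l_1,l_2,l_3]$ are adjacent exactly when
\begin{equation}\label{1.1}
p_2+l_2=f(p_1,l_1),\qquad p_3+l_3=g(p_1,l_1).
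\end{equation}
For $K=\f_q$ we write $G_q(f,g)$, and we identify polynomials with functions when convenient.

The graph $\Gamma_3(q)=G_q(XY,XY^2)$ has girth eight. It is an induced subgraph of the incidence graph of the classical generalized quadrangle of order $q$. A different polynomial graph of girth eight might extend to a new quadrangle, and this possibility has motivated a long search; see the survey of Lazebnik and Wang \cite{LW}. No such graph was found, and the following conjecture was proposed in \cite{KL,KLW}. We quote it in the form of \cite[Conjecture~1]{XCT}.

\begin{conj}\label{C1.1}
Let $K$ be a finite field of odd order or an algebraically closed field of characteristic zero. If $G_K(f,g)$ has girth at least eight, then it is isomorphic to $G_K(XY,XY^2)$.
\end{conj}

Hou, Lappano and Lazebnik \cite{HLL} settled the case in which $K$ is finite and $f,g$ are monomials, by computing power sums of two families of polynomials. We go beyond monomials by a different route: the absence of short cycles forces certain plane sets to be arcs, and hence to lie on conics. Our proofs do not use the theorem of \cite{HLL}.

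Section~2 describes what was known and lists our results. Section~3 records the conditions for short cycles. Section~4 treats products of univariate polynomials, Section~5 treats arbitrary $f$ and $g$, and Section~6 gives a wider range of degrees when $f=XY$. The counterexamples are in Section~7.

A {\it $k$-arc} is a set of $k$ points of a projective plane, no three of which are collinear. All conics are nonsingular. We use the following theorems, due mainly to Segre; see \cite{Segre} and \cite[Chapters~8 and 10]{Hir}.

\begin{fac}\label{F1.2}
Let $q$ be odd.
\begin{itemize}
\item[(i)] $\mathrm{PG}(2,q)$ has no $(q+2)$-arc, and each of its $q$-arcs and $(q+1)$-arcs is contained in a conic.
\item[(ii)] Each $k$-arc of $\mathrm{PG}(2,q)$ with $k>q-\frac14\sqrt q+\frac74$ is contained in a conic.
\end{itemize}
\end{fac}

\section{The Conjecture: Earlier Results and New Results}

Call a polynomial a {\it product} if it has the form $h_1(X)h_2(Y)$.

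\subsection{Earlier Results for Monomials and Products}\

Dmytrenko, Lazebnik and Williford \cite{DLW} and Kronenthal \cite{Kro} proved the next theorem under restrictions on $q$. These were removed in \cite{HLL}.

\begin{thm}[\cite{HLL}]\label{T2.1}
Conjecture~\ref{C1.1} holds for $K=\f_q$ when $f$ and $g$ are monomials.
\end{thm}

Hou \cite{Hou} later proved Conjecture~A of \cite{HLL}, which gives a second proof of Theorem~\ref{T2.1}. Kodess, Kronenthal and Wong \cite{KKW} studied the girth when $f$ and $g$ are both products. Their classification is complete, under mild conditions, when the two products have the same factor in $Y$, and is partial otherwise.

\subsection{Earlier Results for Other Polynomials}\

Kronenthal, Lazebnik and Williford \cite{KL,KLW} allowed $g$ to be arbitrary, with $f$ a monomial. The strongest result of this kind known to us is due to Xu, Cheng and Tang.

\begin{thm}[{\cite[Theorems~1 and 2]{XCT}}]\label{T2.2}
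Let $f$ be a product. Conjecture~\ref{C1.1} holds in the following cases.
\begin{itemize}
\item[(i)] $K$ is algebraically closed of characteristic zero.
\item[(ii)] $f$ and $g$ have coefficients in $\f_q$ and degrees at most $m$ and $n$, respectively, in each variable, $q>\max\{2mn+3,\,mn+3n+1,\,n(n+1)+2\}$, and $K=\f_{q^M}$ with $M=\mathrm{lcm}(2,3,\dots,mn)$.
\end{itemize}
\end{thm}

Lazebnik and Taranchuk \cite{LT} considered the larger class of graphs in which $g(p_1,l_1)$ is replaced in \eqref{1.1} by $g(p_1,p_2,l_1)$. They noted that, for odd $q$, all known graphs of girth eight in this class are isomorphic to $\Gamma_3(q)$.

\subsection{New Results}\

\begin{itemize}
\item Conjecture~\ref{C1.1} holds for every odd $q$ when $f$ and $g$ are products (Theorem~\ref{T4.1}). This contains Theorem~\ref{T2.1}.
\item Conjecture~\ref{C1.1} holds for all $f,g$ over algebraically closed fields of characteristic zero (Theorem~\ref{T5.1}(i)).
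\item It holds for all $f,g$ over $\f_q$ that have total degree at most $q^{1/8}$ and degree less than $p$ in each variable, where $q\ge3^8$ (Theorem~\ref{T5.1}(ii)). Neither polynomial has to be a product, and $q$ may be prime. Unlike Theorem~\ref{T2.2}(ii), however, this result does not allow exponents $\ge p$.
\item It holds over $\f_p$ when $f=XY$ and $g$ has degree at most $(p-1)/2$ in one of the variables (Theorem~\ref{T6.1}).
\item Conjecture~\ref{C1.1} is false for $q=3$ (Theorem~\ref{T7.1}).
\item For every odd $q$, the class of \cite{LT} contains at least $(q+1)/2$ pairwise nonisomorphic graphs of girth eight (Theorem~\ref{T7.2}).
\end{itemize}

\section{Short Cycles in $G_K(f,g)$}

The material of this section is standard; see \cite{DLW,XCT}. Write $F=(f,g)$. A {\it pure} term is one that depends on only one variable. Each operation below amounts to relabeling the vertices.

\begin{fac}\label{F3.1}
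The isomorphism type of $G_K(f,g)$ does not change if we interchange $X$ and $Y$, substitute a permutation of $K$ for $X$ or for $Y$, add pure terms to $F$, or compose $F$ with an automorphism of the additive group $K^2$.
\end{fac}

For $x,y\in K$, put
\[
D_{x,y}(s,t)=F(x+s,y+t)-F(x+s,y)-F(x,y+t)+F(x,y).
\]
Let $\langle a_i,b_i\rangle$ denote the determinant with rows $(1,a_i,b_i)$, $i=1,2,3$. It vanishes exactly when the three points $(a_i,b_i)$ lie on a line.

\begin{lem}\label{L3.2}
\begin{itemize}
\item[(i)] $G_K(f,g)$ has a $4$-cycle if and only if $D_{x,y}(s,t)=0$ for some $x,y\in K$ and $s,t\in K^*$.
\item[(ii)] It has a $6$-cycle if and only if there are distinct $x_1,x_2,x_3$ and distinct $y_1,y_2,y_3$ in $K$ such that, with indices modulo $3$,
\begin{equation}\label{3.1}
\sum_{i=1}^3\bigl[F(x_i,y_{i+1})-F(x_i,y_{i-1})\bigr]=0.
\end{equation}
A product $h_1(X)h_2(Y)$ contributes $\langle h_1(x_i),h_2(y_i)\rangle$ to this sum.
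\item[(iii)] If the girth is at least eight, then each $D_{x,y}$ is injective on $K^*\times K^*$.
\end{itemize}
\end{lem}

\begin{proof}
Every vertex has exactly one neighbor with a prescribed first coordinate. Thus a walk is determined by its initial vertex and its sequence of first coordinates. It backtracks exactly when two first coordinates that are two steps apart coincide. A walk of even length that returns to its initial first coordinate is closed exactly when the alternating sum of the values of $F$ along it is zero. This gives (i) and (ii).

The walk from $(x,0,0)$ with subsequent first coordinates $y+t$, $x+s$, $y$ ends at $[y,\,F(x,y)-D_{x,y}(s,t)]$. Two distinct nonbacktracking walks of length three with the same ends yield a cycle of length at most six. This gives (iii).
\end{proof}

\section{Conjecture~\ref{C1.1} for Products}

\begin{thm}\label{T4.1}
Let $q$ be odd and let $f_1,f_2,g_1,g_2$ be arbitrary univariate polynomials over $\f_q$. If $G_q\bigl(f_1(X)f_2(Y),\,g_1(X)g_2(Y)\bigr)$ has girth at least eight, then it is isomorphic to $\Gamma_3(q)$.
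\end{thm}

We assume the hypothesis of the theorem throughout this section. For even $q$, a related connection between pairs of permutations and ovals appears in Payne's amalgamation of Desarguesian planes \cite[Chapter~12]{PT}. The first lemma is similar to \cite[Lemmas~3 and 4]{XCT}.

\begin{lem}\label{L4.2}
We may assume that $f=X\,u(Y)$ and $g=\alpha(X)v(Y)$, where $\alpha$ is a permutation of $\f_q$ with $\alpha(0)=0$.
\end{lem}

\begin{proof}
By Fact~\ref{F3.1}, it suffices to show that $f_1,g_1$ are both injective or that $f_2,g_2$ are both injective. Suppose not. After possibly interchanging $f$ and $g$, we have $f_1(x_1)=f_1(x_2)$ for some $x_1\ne x_2$. Since there is no $4$-cycle, $g_2$ is injective. Hence $f_2(y_1)=f_2(y_2)$ for some $y_1\neq y_2$, and for the same reason $g_1$ is injective.

Take $x_3\notin\{x_1,x_2\}$ and choose $y_3$ with $\langle g_1(x_i),g_2(y_i)\rangle=0$. The line through these three points is not horizontal, so $y_3\notin\{y_1,y_2\}$. The determinant $\langle f_1(x_i),f_2(y_i)\rangle$ has two equal rows. We have found a $6$-cycle, a contradiction.
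\end{proof}

Let $\mathcal Y=\{(u(y),v(y)):y\in\f_q\}$. It has $q$ points, since there is no $4$-cycle. Let $U$ be the set of its first coordinates. For $\ell\in\mathrm{AGL}(1,q)$, put
\[
\mathcal A_\ell=\bigl\{(\alpha(\ell(u)),v):(u,v)\in\mathcal Y\bigr\}.
\]
Interchanging $f$ and $g$ and substituting $\alpha^{-1}(X)$ for $X$ replaces $(u,v,\alpha)$ by $(v,u,\alpha^{-1})$. In this section, ``by symmetry'' refers to this operation.

\begin{lem}\label{L4.3}
Every $\mathcal A_\ell$ is a $q$-arc.
\end{lem}

\begin{proof}
Take three points $(u_i,v_i)$ of $\mathcal Y$. If the $u_i$ are distinct, put $x_i=\ell(u_i)$. Then $\langle x_i,u_i\rangle=0$, so Lemma~\ref{L3.2}(ii) gives $\langle\alpha(x_i),v_i\rangle\ne0$, as required. If exactly two of the $u_i$ are equal, the corresponding three points of $\mathcal A_\ell$ are clearly not collinear. If all three were equal, the distinct elements $x_i=\alpha^{-1}(v_i)$ would make both determinants vanish and give a $6$-cycle.
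\end{proof}

We shall deduce that $\alpha$ is {\it semilinear}, that is, a constant multiple of a field automorphism. The following criterion will be used.

\begin{lem}\label{L4.4}
Let $S\subseteq\f_q$ have at least three elements, and more elements than any proper subfield. Suppose that for every $\ell\in\mathrm{AGL}(1,q)$ there is an affine function $\theta$ with $\alpha\circ\ell=\theta\circ\alpha$ on $S$. Then $\alpha$ is semilinear.
\end{lem}

\begin{proof}
Let $R$ be the set of $r\in\f_q$ for which there is a constant $\sigma(r)$ with
\begin{equation}\label{4.1}
\alpha(x+rt)-\alpha(x)=\sigma(r)\bigl[\alpha(x+t)-\alpha(x)\bigr]\qquad\text{for all }x,t\in\f_q.
\end{equation}
Fix distinct $s_0,s_1\in S$. Taking $\ell$ with $\ell(s_0)=x$ and $\ell(s_1)=x+t$, we see that $(s-s_0)/(s_1-s_0)\in R$ for all $s\in S$. So $0,1\in R$ and $|R|\ge|S|$.

If $r,r'\in R$, then $rr'\in R$ and $\sigma(rr')=\sigma(r)\sigma(r')$. In particular, $R\setminus\{0\}$ is a group. Replacing $(x,t)$ by $(x+t,-t)$ in \eqref{4.1} shows that $1-r\in R$ and $\sigma(1-r)=1-\sigma(r)$. For $r\in R\setminus\{0,1\}$ we have $-1=(1-r^{-1})r/(1-r)\in R$. The identity $r-r'=r(1-r'/r)$ now shows that $R$ is a subfield and that $\sigma$ is a field homomorphism. Hence $R=\f_q$, and $\alpha(r)=\alpha(1)\sigma(r)$.
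\end{proof}

A {\it vertical pair} of a subset of $\f_q^2$ consists of two of its points with the same first coordinate. {\it Horizontal pairs} are defined in the same way with the second coordinate. Let $n_1$ and $n_2$ be the numbers of vertical and horizontal pairs of $\mathcal Y$. These are also the numbers for each $\mathcal A_\ell$. We write $(W,V)$ for the coordinates of the plane.

\begin{lem}\label{L4.5}
Let $q\ge5$, and let $\mathcal A\subset\f_q^2$ be a $q$-arc with $n>0$ vertical pairs. Then $\mathcal A$ lies on a conic
\begin{equation}\label{4.2}
V^2+(bW+b')V+Q(W)=0,\qquad \deg Q\le2,
\end{equation}
and $n\in\{(q-1)/2,\,(q-3)/2\}$. If $n=(q-3)/2$, then the conic has no point at infinity, and it has two vertical tangents whose points of contact belong to $\mathcal A$.
\end{lem}

\begin{proof}
By Fact~\ref{F1.2}(i), $\mathcal A$ is a conic with one point $P$ removed. Since $n>0$, the point at infinity of the vertical lines is not on the conic, which gives \eqref{4.2}. The lines through this point pair off the points of the conic, except for $0$ or $2$ points of tangency. If there are two and $P$ is neither of them, then three points of $\mathcal A$ are in no vertical pair. In this case $P$ is not at infinity, since the line at infinity would then be a tangent. In all other cases exactly one point of $\mathcal A$ is in no vertical pair.
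\end{proof}

\begin{lem}\label{L4.6}
If $q\le5$, or if $q=7$ and $n_1=2$, then $\alpha$ is linear.
\end{lem}

\begin{proof}
$1^\circ$ Every permutation of $\f_3$ is affine.

\medskip
$2^\circ$ Let $q=5$, and suppose that $\alpha$ is not linear. In an ordered triple of distinct elements of $\f_5$, exactly one entry is the mean of the other two. Call its position the {\it type} of the triple. Two such triples satisfy $\langle a_i,b_i\rangle=0$ exactly when they have the same type.

The map $\alpha$ changes the type of some triple, because it is not affine. It also preserves the type of some triple; otherwise its graph, together with the points at infinity of the two axes, would be a $7$-arc. By reordering these two triples, we can give $(x_i)$ and $(\alpha(x_i))$ any prescribed pair of types.

The five points of $\mathcal Y$ can be viewed as the edges of a bipartite graph of maximum degree at most two, which is a union of two matchings. So $\mathcal Y$ has three points $(u_i,v_i)$ with distinct $u_i$ and distinct $v_i$. We can therefore choose distinct $x_i$ with $\langle x_i,u_i\rangle=\langle\alpha(x_i),v_i\rangle=0$, a contradiction.

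\medskip
$3^\circ$ Let $q=7$ and $n_1=2$. Call a $3$-subset of $\f_7$ a {\it progression} if one of its elements is the mean of the other two. Consider any $7$-arc in $\f_7^2$ with exactly two vertical pairs, and move the vertical tangents of its conic to $W=\pm1$. The discriminant of \eqref{4.2} with respect to $V$ is then a multiple of $1-W^2$. The conic has three vertical secants, so these are $W=0,\pm2$, and the first coordinates missed by the arc are $\pm3$. Each of $0,\pm2$ forms a progression with $3$ and $-3$.

Let $\Theta$ consist of the two elements of $\f_7\setminus U$ and the first coordinate of one vertical pair of $\mathcal Y$. The previous paragraph, applied to $\mathcal A_\ell$, shows that $\alpha(\ell(\Theta))$ is a progression for every $\ell$. By symmetry, $\{(u,\alpha^{-1}(v)):(u,v)\in\mathcal Y\}$ is also an arc, so $\Theta$ is itself a progression. All progressions are affine images of $\Theta$. Thus $\alpha$ permutes the progressions.

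Scale $\alpha$ so that $\alpha(1)=1$. A set $\{0,x,x'\}$ fails to be a progression exactly when $x'/x\in\{3,5\}$. Hence $\alpha$ is an automorphism of the hexagon $1,3,2,6,4,5$ that fixes $1$, so it is $x\mapsto x$ or $x\mapsto x^{-1}$ on $\f_7^*$. The second map sends the progression $\{1,4,6\}$ to $\{1,2,6\}$, which is not a progression.
\end{proof}

\begin{lem}\label{L4.7}
The permutation $\alpha$ is semilinear.
\end{lem}

\begin{proof}
By Lemma~\ref{L4.6}, we may assume that $q\ge7$.

\medskip
{\bf Case 1.} Assume that $n_1=0$ or $n_2=0$. By symmetry, let $n_2=0$. Then $\mathcal A_\ell$, together with the point at infinity of the horizontal lines, is a $(q+1)$-arc. By Fact~\ref{F1.2}(i), $\mathcal A_\ell$ is a parabola $W=\lambda_\ell(V-m_\ell)^2+\kappa_\ell$ with $\lambda_\ell\neq0$. The constant $m_\ell$ is the mean of the second coordinates in any vertical pair, so it does not depend on $\ell$. Hence $\alpha\circ\ell$ is an affine function of $\alpha$ on $U$. Since $|U|=(q+1)/2>\sqrt q$, Lemma~\ref{L4.4} applies.

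\medskip
From now on $n_1,n_2>0$. By Lemmas~\ref{L4.5} and \ref{L4.6} and symmetry, we may assume that
\[
n_1,\,n_2\ge\max\{3,(q-3)/2\}.
\]
Let $\mathcal C_\ell$ be the conic containing $\mathcal A_\ell$, with coefficients $b_\ell,b_\ell',Q_\ell$ in \eqref{4.2}. Every vertical pair $(u,v),(u,v')$ of $\mathcal Y$ satisfies
\begin{equation}\label{4.3}
v+v'=-b_\ell\,\alpha(\ell(u))-b_\ell'.
\end{equation}

\medskip
{\bf Case 2.} Assume that $v+v'$ is not the same for all vertical pairs. Then $b_\ell\ne0$ for all $\ell$. Let $S$ be the set of first coordinates of the vertical pairs. By \eqref{4.3}, $\alpha\circ\ell=\theta_\ell\circ\alpha$ on $S$ for some $\theta_\ell\in\mathrm{AGL}(1,q)$. As $|S|=n_1$, Lemma~\ref{L4.4} applies unless $q=9$ and $n_1=3$.

In that case we enlarge $S$. The conic $\mathcal C_{\rm id}$ has two points with vertical tangents. They lie on the line $2V+b_{\rm id}W+b_{\rm id}'=0$, so their second coordinates differ. They correspond to two of the three points of $\mathcal Y$ that are in no vertical pair. Hence one of them, say $(\alpha(u_*),v_*)$, has a second coordinate that occurs only once among those three points.

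Apply $\theta_\ell^{-1}$ to the first coordinates of $\mathcal A_\ell$. The resulting arc shares six points with $\mathcal A_{\rm id}$, so it lies on $\mathcal C_{\rm id}$. By Lemma~\ref{L4.5} it contains $(\alpha(u_*),v_*)$. This point is in no vertical pair, so it must come from $(u_*,v_*)\in\mathcal Y$. Therefore $\alpha(\ell(u_*))=\theta_\ell(\alpha(u_*))$ for all $\ell$, and Lemma~\ref{L4.4} applies to the $4$-set $S\cup\{u_*\}$.

\medskip
{\bf Case 3.} By symmetry, it remains to consider the case in which $v+v'$ is constant on the vertical pairs and $u+u'$ is constant on the horizontal pairs. Subtracting constants from $u$ and $v$ changes $F$ by pure terms, so we may assume that both sums are zero. Then $b_\ell=b_\ell'=0$ by \eqref{4.3}, and $\deg Q_\ell=2$ because $n_2>0$. Thus
\begin{equation}\label{4.4}
\bigl[\alpha(\ell(u))-c_\ell\bigr]^2=\Lambda_\ell(v^2)\qquad\text{for all }(u,v)\in\mathcal Y,
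\end{equation}
where $c_\ell\in\f_q$ and $\Lambda_\ell$ is a polynomial of degree one.

\medskip
$1^\circ$ We show that $\alpha$ is additive. Let $T$ be the set of first coordinates that occur in horizontal pairs. Then $T=-T$, $0\notin T$ and $|T|\ge n_2$. Hence $|T|\ge\max\{4,(q-3)/2\}>(q-1)/3$, and the ratios of elements of $T$ generate a subgroup of index at most two in $\f_q^*$.

Represent $\alpha$ by $\sum a_iX^i$. Its degree is at most $q-2$, since $\alpha$ is a permutation. For $x\in\f_q$, put $E_x(t)=\alpha(x+t)+\alpha(x-t)$. Applying \eqref{4.4} with $\ell=aX+x$ to the horizontal pairs gives
\begin{equation}\label{4.5}
E_x(at)=2c_\ell\qquad\text{for all }t\in T.
\end{equation}
So $E_x$ is constant on $aT$ for each $a\ne0$. It is therefore constant on the nonzero squares and constant on the nonsquares. As a polynomial in $t$, it must be a linear combination of $1$ and $t^{(q-1)/2}$. Since this holds for all $x$,
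\begin{equation}\label{4.6}
\binom ij a_i=0\qquad\text{for all $i$ and all even $j\notin\{0,(q-1)/2\}$}.
\end{equation}

Suppose that $a_i\ne0$ for some $i$ whose base $p$ digits have sum at least $2$. Let $j$ be any integer with digit sum $2$ whose digits do not exceed those of $i$. Then $j$ is even, and $\binom ij\not\equiv0\pmod p$ by Lucas' theorem. So $j=(q-1)/2$ by \eqref{4.6}. For $q\ge7$, this number has digit sum $2$ only when $q=9$, and then the uniqueness of $j$ forces $i=4$. Thus $\deg\alpha=4$. But the degree of a nonlinear permutation polynomial of $\f_q$ cannot divide $q-1$ \cite[Corollary~7.5]{LN}. Hence $\alpha$ is additive. This completes the proof when $q=7$.

\medskip
$2^\circ$ Let $q\ge9$ and $a\in\f_q^*$. By \eqref{4.5} and additivity, $c_{aX}=0$. Since
\[
2\alpha(u)\alpha(au)=\alpha((1+a)u)^2-\alpha(u)^2-\alpha(au)^2,
\]
equation \eqref{4.4} gives a polynomial $\Lambda$ of degree at most one with $\alpha(u)\alpha(au)=\Lambda(v^2)$ on $\mathcal Y$. The function $v^2$ takes at least $q/4>2$ values on $\mathcal Y$, so $\Lambda^2=\Lambda_{\rm id}\Lambda_{aX}$ as polynomials. It follows that $\Lambda=\rho\Lambda_{\rm id}$ for a constant $\rho$. Hence $\alpha(au)=\rho\,\alpha(u)$ for all $u\in U$, and $\alpha(au+x)=\rho\,\alpha(u)+\alpha(x)$. Since $|U|\ge q/2>\sqrt q$, Lemma~\ref{L4.4} applies.
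\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
By Lemma~\ref{L4.7}, composing $g$ with $\alpha^{-1}$ reduces us to the case $\alpha(X)=X$. The vertex $[l_1,l_2,l_3]$ is then adjacent to the points of the affine line
\[
\bigl\{(s,\ s\,u(l_1)-l_2,\ s\,v(l_1)-l_3):s\in\f_q\bigr\}.
\]
So the graph is the incidence graph of $\f_q^3$ with all lines whose direction is $(1:u:v)$ for some $(u,v)\in\mathcal Y$. By Lemma~\ref{L4.3} and Fact~\ref{F1.2}(i), these directions form a conic with one point removed. A linear transformation of $\f_q^3$ carries them to the directions $(1:y:y^2)$, $y\in\f_q$, which define $\Gamma_3(q)$.
\end{proof}

\section{Conjecture~\ref{C1.1} for Arbitrary $f$ and $g$}

\begin{thm}\label{T5.1}
Let $f,g\in K[X,Y]$ have total degree at most $d$, where $d\ge3$. Assume one of the following.
\begin{itemize}
\item[(i)] $K$ is algebraically closed of characteristic zero.
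\item[(ii)] $K=\f_q$, $q\ge d^8$, and $f,g$ have degree less than $p$ in each variable.
\end{itemize}
If $G_K(f,g)$ has girth at least eight, then it is isomorphic to $G_K(XY,XY^2)$.
\end{thm}

We assume the hypotheses of the theorem throughout this section. The idea is to violate the injectivity of $D_{x,y}$ first over $K[[\epsilon]]$, where only the terms of lowest order matter, and then over $K$.

\begin{lem}\label{L5.2}
Let $x,y\in K$ and $D=D_{x,y}$. There are no nonzero $s,t,s',t'\in K[[\epsilon]]$ with $s=\epsilon$ and $t\in K+K\epsilon$ such that $(s',t')\ne(s,t)$, $D(s',t')=D(s,t)$, and the Jacobian determinant of $D$ at $(s',t')$ is nonzero.
\end{lem}

\begin{proof}
Suppose that they exist, and write $t=a+b\epsilon$. Let $Z\subset\mathbb A^3$ be defined by the two equations $D(S',T')=D(S,a+bS)$. Let $C\subseteq Z$ be the variety defined by all polynomials over $K$ that vanish at $(\epsilon,s',t')$. The field $K$ is perfect and algebraically closed in $K((\epsilon))$, so $C$ is absolutely irreducible. It has positive dimension, and the Jacobian condition shows that it is a one-dimensional component of $Z$. By B\'ezout's theorem, its degree $\delta$ is at most $d^2$.

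None of $S$, $a+bS$, $S'$, $T'$ vanishes identically on $C$, and the same is true of one of $S-S'$ and $a+bS-T'$. A $K$-point of $C$ at which these five functions are nonzero would contradict Lemma~\ref{L3.2}(iii). In case (i), such a point clearly exists.

In case (ii), the smooth projective model of $C$ has genus at most $(\delta-1)(\delta-2)/2$. Since $\sqrt q\ge d^4\ge\max\{\delta^2,81\}$, Weil's bound shows that this model has at least
\[
q+1-(\delta-1)(\delta-2)\sqrt q>(3\delta-2)\sqrt q>6\delta
\]
rational points. At most $6\delta$ of them lie at infinity or are zeros of one of the five functions. So the required point exists in this case too.
\end{proof}

Using subscripts for partial derivatives, put
\[
\Delta_1=\det(F_{XY},F_{XXY}),\qquad \Delta_2=\det(F_{XY},F_{XYY}).
\]
Recall that two linearly independent univariate polynomials have a nonzero Wronskian, provided that the characteristic is zero or exceeds their degrees. (Reduce to the case of distinct degrees and look at the leading term.)

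\begin{lem}\label{L5.3}
After possibly interchanging $X$ and $Y$, we have $\Delta_2\ne0$ and
\begin{equation}\label{5.1}
F_{XY}=\lambda(X,Y)\,e(Y),
\end{equation}
where $\lambda\in K[X,Y]$ and $e\in K[Y]^2$ has coprime components.
\end{lem}

\begin{proof}
$1^\circ$ We show that $\Delta_1\Delta_2=0$. Otherwise, since $|K|>4d$, this polynomial is nonzero at some $(x,y)\in K^2$. After a linear change of $(f,g)$ we have $F_{XY}(x,y)=(1,0)$, and so
\[
D_{x,y}(s,t)=\bigl(st+\cdots,\ \ st(\beta s+\gamma t)+\cdots\bigr),\qquad \beta\gamma\ne0.
\]
Here the dots denote terms of higher degree.

Choose $\kappa\in K\setminus\{0,\beta/\gamma\}$, and put $(s,t)=(\epsilon,\kappa\epsilon)$ and $(s',t')=(\xi\epsilon,\eta\epsilon)$. Divide the two components of the equation $D_{x,y}(s',t')=D_{x,y}(s,t)$ by $\epsilon^2$ and $\epsilon^3$, respectively. Modulo $\epsilon$, they become
\[
\xi\eta=\kappa,\qquad \xi\eta(\beta\xi+\gamma\eta)=\kappa(\beta+\gamma\kappa).
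\]
This system has the solution $(\xi,\eta)=(\gamma\kappa/\beta,\,\beta/\gamma)$, in which $\xi\ne1$. Its Jacobian determinant there is $\xi\eta(\gamma\eta-\beta\xi)=\kappa(\beta-\gamma\kappa)\ne0$. By Hensel's lemma the solution lifts to $K[[\epsilon]]$, contrary to Lemma~\ref{L5.2}.

\medskip
$2^\circ$ We may thus assume that $\Delta_1=0$. Then $f_{XY}$ and $g_{XY}$ are linearly dependent over $K(Y)$, which gives \eqref{5.1}. If also $\Delta_2=\lambda^2\det(e,e')$ were zero, then $\lambda=0$ or $e$ would be constant. After a linear change we would have $g_{XY}=0$, so $g$ would be a sum of pure terms. The polynomial map $D_{x,y}$ would then take values in $K\times\{0\}$. It could not be injective on $K^*\times K^*$, by dimension in case (i) and by counting in case (ii).
\end{proof}

\begin{lem}\label{L5.4}
Let $x\in K$ satisfy $\Delta_2(x,Y)\ne0$, and put $\Phi(Y)=F_X(x,Y)$. Then
\begin{equation}\label{5.2}
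\Phi=P_0+zP_1+z^2P_2,
\end{equation}
where $z\in K[Y]$ is nonconstant, $P_0,P_1,P_2\in K^2$, and $P_1,P_2$ are linearly independent.
\end{lem}

\begin{proof}
We have $\deg\Phi\le d-1$ and $\det(\Phi',\Phi'')=\Delta_2(x,Y)\ne0$. In particular, the image of $\Phi$ is not contained in a line.

\medskip
$1^\circ$ Let $y_0,y_1,y_2\in K$ with $y_1\ne y_2$, and suppose that
\[
\Phi(y_1)-\Phi(y_0)=\xi_0\bigl[\Phi(y_2)-\Phi(y_0)\bigr]\qquad\text{for some }\xi_0\in K^*.
\]
We claim that
\begin{equation}\label{5.3}
\det\bigl(\Phi(y_2)-\Phi(y_0),\,\Phi'(y_2)\bigr)=0.
\end{equation}
Suppose not; then $y_1,y_2\ne y_0$. Consider the equation
\[
\epsilon^{-1}D_{x,y_0}(\xi\epsilon,\,\eta-y_0)=\epsilon^{-1}D_{x,y_0}(\epsilon,\,y_1-y_0)
\]
in the unknowns $\xi,\eta$. Modulo $\epsilon$, it reads $\xi[\Phi(\eta)-\Phi(y_0)]=\Phi(y_1)-\Phi(y_0)$. The solution $(\xi_0,y_2)$ has a nonzero Jacobian determinant, so it lifts to $K[[\epsilon]]$. This contradicts Lemma~\ref{L5.2}.

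\medskip
$2^\circ$ Put
\[
R_1(Y,Z)=\det\bigl(\Phi'(Y),\Phi'(Z)\bigr),\qquad R_2(Y,Z)=\det\bigl(\Phi'(Y),\Phi(Z)-\Phi(Y)\bigr).
\]
These polynomials are nonzero, of degrees at most $2d-4$ and $2d-3$. Call $y\in K$ {\it bad} if $\Phi'(y)=0$, or if $R_1(y,y')=R_2(y,y')=0$ for some $y'\in K$ with $\Phi(y')\ne\Phi(y)$. We bound the number of bad elements.

Let $R$ be an irreducible common factor of $R_1$ and $R_2$ over $\overline K$. If $R=Y-c$, then $\Phi'(c)=0$, because $\Phi'$ does not have a constant direction. Otherwise $R$ involves $Z$, with degree less than $p$ in case (ii). So the derivation $d/dY$ extends to the function field of the curve $R=0$. In that field, $\Phi(Z)-\Phi(Y)=\mu\Phi'(Y)$ for some $\mu$. Differentiate this equation and take the determinant with $\Phi'(Y)$. Since $R_1=0$, we obtain $\mu\det(\Phi'(Y),\Phi''(Y))=0$. Thus $\mu=0$, and $\Phi(Z)=\Phi(Y)$ on the curve.

Consequently, a pair $(y,y')$ with $\Phi'(y)\ne0$ and $\Phi(y')\ne\Phi(y)$ lies on no common component of $R_1=0$ and $R_2=0$. By B\'ezout's theorem, the number of bad elements is at most
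\[
(d-2)+(2d-4)(2d-3)=(d-2)(4d-5).
\]

\medskip
$3^\circ$ Let $K_0$ be the set of elements that are not bad. Suppose that $\Phi(y_1)=\Phi(y_2)$ for distinct $y_1,y_2\in K_0$. Then \eqref{5.3} holds for every $y_0\in K$, which puts the image of $\Phi$ in a line. Hence $\Phi$ is injective on $K_0$.

Suppose next that three points $\Phi(y_0),\Phi(y_1),\Phi(y_2)$ of $\Phi(K_0)$ are collinear. By \eqref{5.3}, both $\Phi'(y_1)$ and $\Phi'(y_2)$ are parallel to their line, so $y_1$ is bad. Hence $\Phi(K_0)$ is an arc.

\medskip
$4^\circ$ In case (i), this arc contains all but finitely many points of the irreducible curve parametrized by $\Phi$. Intersecting with a general line shows that the curve is a conic. In case (ii),
\[
4(d-2)(4d-5)+7<d^4\le\sqrt q,
\]
so the arc lies on a conic by Fact~\ref{F1.2}(ii). Since $|K_0|>2d$, the polynomial map $\Phi$ satisfies the equation of this conic identically.

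If the conic had two points at infinity over $\overline K$, its equation could be written $L_1L_2=1$ with independent affine functions $L_1,L_2$. Both polynomials $L_i(\Phi)$ would then be constant, which is impossible. So the conic is a parabola, and \eqref{5.2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5.1}]
Lemma~\ref{L5.4} applies to all but at most $2d$ elements $x\in K$. For each such $x$, equations \eqref{5.1} and \eqref{5.2} give
\[
z'\,(P_1+2zP_2)=F_{XY}(x,Y)=\lambda(x,Y)\,e(Y),
\]
with $z'\ne0$. Both $P_1+2zP_2$ and $e$ have coprime components, so $P_1+2zP_2=ce$ for some $c\in K^*$. Differentiating gives $2z'P_2=ce'$. Thus, up to a constant factor, $z'$ does not depend on $x$, and neither does $F_{XY}(x,Y)=cz'e$.

Fix one such $x$, with its $z$, $P_1$ and $P_2$. Since more than $d$ elements are available, the last conclusion implies that
\[
F_{XY}=m(X)\,\frac{d}{dY}\bigl(zP_1+z^2P_2\bigr)
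\]
for some $m\in K[X]$. In case (ii) all exponents in $F$ are less than $p$, so in both cases we may integrate. Up to pure terms and a linear change,
\[
F=\bigl(M(X)z(Y),\ M(X)z(Y)^2\bigr)
\]
for some $M\in K[X]$. There is no $4$-cycle, so $M$ and $z$ are injective on $K$. They are therefore permutations of $K$, and Fact~\ref{F3.1} completes the proof.
\end{proof}

\section{Conjecture~\ref{C1.1} with $f=XY$}

When $f=XY$, the degrees can be much larger. The proof uses power sums, as in \cite{DLW,HLL}.

\begin{thm}\label{T6.1}
Let $g\in\f_q[X,Y]$ satisfy $\deg_Xg\le p-1$ and $\deg_Yg\le\min\{p-1,(q-1)/2\}$. If $G_q(XY,g)$ has girth at least eight, then it is isomorphic to $\Gamma_3(q)$.
\end{thm}

For $q=p$, the condition on $\deg_Xg$ is no restriction, since we may reduce $g$ modulo $X^p-X$.

\begin{proof}
Delete the pure terms of $g$. By Theorem~\ref{T4.1}, it suffices to show that $g$ is a product. This is clear for $q=3$, so let $q\ge5$. Write the second component of $D_{x,y}(s,t)$ and its square as
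\[
H(s,t)=\sum_{i,j\ge1}h_{i,j}s^it^j,\qquad H(s,t)^2=\sum_{i,j\ge2}A_{i,j}s^it^j.
\]
The coefficients $h_{i,j}$ and $A_{i,j}$ are polynomials in $x$ and $y$.

The first component of $D_{x,y}(s,t)$ is $st$. By Lemma~\ref{L3.2}(iii), for each $c\in\f_q^*$ the map $s\mapsto H(s,c/s)$ is injective on $\f_q^*$. It therefore omits exactly one value $w\in\f_q$. The elements of $\f_q$ sum to zero, and so do their squares. Hence
\[
w=-\sum_{s\ne0}H(s,c/s)=\sum_jh_{j,j}c^j
\]
and
\[
w^2=-\sum_{s\ne0}H(s,c/s)^2=\sum_j\bigl(A_{j,j}+A_{j+q-1,j}\bigr)c^j.
\]
All exponents of $c$ in the two resulting expressions for $w^2$ lie between $2$ and $q-1$, so we may compare coefficients. The coefficients of $c^2$ and $c^3$ give, for all $x,y\in\f_q$,
\begin{equation}\label{6.1}
A_{q+1,2}=0,\qquad 2h_{2,1}h_{1,2}+A_{q+2,3}=0.
\end{equation}

We claim that $\deg_Xg\le(q-1)/2$. This is clear if $q>p$, so let $q=p$. Fix $y$, and suppose that $g_Y(X,y)$ has degree $n>(p-1)/2$ and leading coefficient $a$. Then $A_{p+1,2}$ is the coefficient of $s^{p+1}$ in $g_Y(x+s,y)^2$. As a polynomial in $x$, it has degree $2n-p-1<p$ and leading coefficient
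\[
\binom{2n}{p+1}a^2=(2n-p)a^2\ne0.
\]
This contradicts \eqref{6.1}. Since $y$ was arbitrary and $\deg_Yg<p$, the claim follows.

Now $A_{q+2,3}=0$, so $h_{2,1}h_{1,2}$ vanishes on $\f_q^2$. Its degree in each variable is less than $q$, so it is the zero polynomial. Thus $g_{XXY}=0$ or $g_{XYY}=0$. As all exponents in $g$ are less than $p$, we conclude that $g=Xg_2(Y)$ or $g=g_1(X)Y$.
\end{proof}

\section{Counterexamples}

For $q\ge3$, a $q$-regular graph of girth at least ten has at least $2\sum_{i=0}^4(q-1)^i>2q^3$ vertices. So each bipartite graph below has girth exactly eight once $4$-cycles and $6$-cycles are excluded.

\begin{thm}\label{T7.1}
The graph $G_3(XY^2,\,XY+X^2Y^2)$ has girth eight and is not isomorphic to $\Gamma_3(3)$.
\end{thm}

\begin{proof}
The first component of $D_{x,y}(s,t)$ is $s[(y+t)^2-y^2]$. If it vanishes and $st\ne0$, then $(y+t)^2=y^2$, and the second component equals $st\ne0$. So there is no $4$-cycle. Any two orderings of $\f_3$ are related by $y_i=ax_i+b$ with $a\neq0$. The first component of the sum in \eqref{3.1} is then $\langle x_i,y_i^2\rangle=a^2\langle x_i,x_i^2\rangle\ne0$. So there is no $6$-cycle.

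Apply the Fourier transform to the last two coordinates of the vertices. The biadjacency matrix of $G_q(f,g)$ becomes the direct sum of the matrices $M_\chi=(\chi(F(x,y)))_{x,y}$, where $\chi$ runs over the characters of $\f_q^2$. Thus the squares of the eigenvalues of the graph are the eigenvalues of the matrices $M_\chi^*M_\chi$.

For $\Gamma_3(3)$, the columns of $M_\chi$ are characters of $\f_3$. Any two are equal or orthogonal, so all these squares are integers. For our graph, take $\chi(a,b)=\omega^b$, where $\omega$ is a primitive cube root of unity. The columns of $M_\chi$ are the functions $1$, $\omega^{x^2+x}$ and $\omega^{x^2-x}$. The last two are orthogonal, and each has inner product of absolute value $\sqrt3$ with the first. Hence $M_\chi^*M_\chi$ has the eigenvalues $3$ and $3\pm\sqrt6$.
\end{proof}

We now turn to the class considered in \cite{LT}. Let $\nu\in\f_q$ be a nonsquare. The conic $a^2-\nu b^2=1$ has $q+1$ affine points. Choose two of them of the form $(a_0,\pm b_0)$ with $b_0\ne0$, and list the others as $(a(y),b(y))$, $y\in\f_q^*$. Put $a(0)=a_0$. For $S\subseteq\f_q$, let $H_S$ be the bipartite graph defined by
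\[
p_2+l_2=p_1a(l_1),\qquad
p_3+l_3=\begin{cases}
p_1b(l_1)&\text{if }l_1\ne0,\\
p_1b_0&\text{if }l_1=0,\ l_2\in S,\\
-p_1b_0&\text{if }l_1=0,\ l_2\notin S.
\end{cases}
\]
Since $l_2=p_1a(l_1)-p_2$, the right side of the second equation can be written as a polynomial in $p_1,p_2,l_1$.

These graphs are subgraphs of the incidence graph of the quadrangle $T_2(O)$ of \cite[Chapter~3]{PT}, with $O$ a conic. Regular subgraphs of such incidence graphs were studied in \cite{GH,BM}. What matters here is that $H_S$ has equations of the required form.

\begin{thm}\label{T7.2}
For every odd $q$ and every $S\subseteq\f_q$, the graph $H_S$ has girth eight. Its number of $8$-cycles is
\[
N_q-q\binom q2|S|\,(q-|S|),
\]
where $N_q$ is the number of $8$-cycles of $\Gamma_3(q)$. In particular, the sizes $|S|=0,1,\dots,(q-1)/2$ give pairwise nonisomorphic graphs.
\end{thm}

\begin{proof}
The graph $H_S$ is the incidence graph of $\f_q^3$ with two kinds of lines. The {\it ordinary} lines are all lines with a direction $(1:a(y):b(y))$, $y\ne0$. The {\it special} lines lie in the parallel planes $\pi_z:a_0p_1-p_2=z$. In $\pi_z$ they are all lines with direction $d_+=(1:a_0:b_0)$ if $z\in S$, and all lines with direction $d_-=(1:a_0:-b_0)$ otherwise. The $q+1$ directions form a conic, so no three of the lines form a triangle. Hence the girth is eight. By Theorem~\ref{T4.1}, $H_\emptyset\cong\Gamma_3(q)$.

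An $8$-cycle is a quadrilateral. The special lines are pairwise disjoint, so a quadrilateral has at most two special sides. The number with no special side does not depend on $S$. Neither does the number with one special side. Indeed, the translations and the reflection $p_3\mapsto-p_3$ preserve the set of ordinary lines, and they generate a group that is transitive on the lines with direction $d_+$ or $d_-$.

Two special lines $L,L'$ are the opposite sides of exactly $\binom\tau2$ quadrilaterals, where $\tau$ is the number of ordinary lines meeting both. If they lie in the same plane $\pi_z$, then $\tau=0$. Now fix $L\subset\pi_z$, and let $L'$ run over the special lines in another plane $\pi_{z'}$.

\medskip
{\bf Case 1.} Assume that $L'$ is parallel to $L$. The planes spanned by $L$ and $L'$ are the $q$ planes through $L$ other than $\pi_z$. The line at infinity of one of them is tangent to the conic, which gives $\tau=0$. Each of the others contains exactly one ordinary direction, which gives $\tau=q$. The total is $(q-1)\binom q2$ quadrilaterals.

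\medskip
{\bf Case 2.} Assume that $L'$ is not parallel to $L$. The two lines are skew, and they have exactly one transversal in each ordinary direction. So $\tau=q-1$, and the total is $q\binom{q-1}2$ quadrilaterals.

\medskip
The total in Case~2 is smaller by $\binom q2$. There are $|S|(q-|S|)$ pairs of planes to which Case~2 applies, and $q$ choices of $L$ for each pair. The formula follows.
\end{proof}

We have not decided Conjecture~\ref{C1.1} for general $f$ and $g$ over $\f_q$ with $q\ge5$, and we know of no counterexample in that range. The remaining cases include those in which $f$ and $g$ are additive in $X$. These encode the pseudo-ovals of odd order, whose classification is, to our knowledge, still open. Our arguments also do not settle Conjecture~B of \cite{HLL}.

\end{document}
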